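\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{\it Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\B{\mathbb B}\def\U{\mathcal U}\def\TT{\mathcal T}\def\CC{\mathcal C}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\title{\textbf{The exact arithmetic condition for the invariant torus theorem in ultra-differentiable classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounemoura and F\'ejoz proved the invariant torus theorem in the ultra-differentiable class defined by a sequence $M$, under an arithmetic condition BR$_M$. We replace BR$_M$ by a weaker condition T$_M$, which compares the growth of $M$ with a directional tail of the Bruno series. For every $M$ such that $M_l/l!$ is log-convex, quasi-analytic or not, and in every dimension, T$_M$ is necessary and sufficient for the torus to persist and to be of class $M$ jointly in the angles and the small parameter.

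We also prove that T$_M$ is necessary when no regularity in the parameter is required. For three or more degrees of freedom, this last statement leaves out the analytic class and the classes in which $M_{l+1}/(lM_l)$ does not double in primitive recursive time. In particular, there are quasi-analytic classes in which BR$_M$ is not necessary and the condition of the linear problem is not sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Arithmetic and regularity in KAM theory}

By Kolmogorov's theorem, a Diophantine invariant torus of a non-degenerate integrable Hamiltonian survives small analytic perturbations. R\"ussmann \cite{Rus} showed that Bruno's condition is enough, and Popov \cite{Pop} treated Gevrey perturbations of Diophantine tori. Bounemoura and F\'ejoz \cite[Theorem A]{BF} then considered the class of functions whose derivatives of order $l$ grow like a sequence $M_l$. Under two hypotheses (H1) and (H2) on $M$, they proved that the torus persists in this class if its frequency satisfies a Bruno type condition BR$_M$. Following Bessi \cite{Bes}, they also found a weaker necessary condition R$_M$, modelled on the cohomological equation.

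The gap between the two conditions has since been studied in particular classes. Using Yoccoz's work on circle diffeomorphisms, Bounemoura \cite{Bou19} proved that Bruno's condition is optimal for analytic Hamiltonians with two degrees of freedom. For vector fields on the torus in non-analytic Gevrey classes, he proved that the condition of the linear problem is sufficient \cite{Bou22}. He conjectured the same for other non-quasi-analytic classes, and asked whether the Bruno type condition is optimal in some quasi-analytic class. Argentieri and Corsi \cite{AC} linearized analytic diffeomorphisms of tori under a condition weaker than Bruno's, by letting the loss of analyticity depend on the direction. They expect the answer to Bounemoura's question to be negative.

Our purpose is to give one criterion for all these classes and all dimensions. It involves a single sequence $\rho_j$, which depends on the frequency and not on the class.

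\subsection{Ultra-differentiable functions}

Let $n\geq2$, $\T^n=\R^n/2\pi\Z^n$, and let $\B$ be the unit ball of $\R^n$. Norms of vectors are Euclidean. Fix positive numbers $M_l$ with $M_0=M_1=1$, and put
\[ N_l=M_l/l!,\qquad \nu_l=N_{l+1}/N_l,\qquad \mu_l=M_{l+1}/M_l=(l+1)\nu_l. \]
Our only standing hypothesis is
\begin{equation}\tag{H1} \text{the sequence $\nu$ is non-decreasing.}\end{equation}
We denote by $\U_s$ the space of smooth functions, on a given domain, such that
\[ |f|_s=\sup_{\alpha}\ s^{|\alpha|}M_{|\alpha|}^{-1}\sup|\partial^\alpha f|<\infty . \]
The conventions of \cite{BF} differ from these by a bounded factor in $s$. The class is the analytic one if $\nu$ is bounded, and it is Gevrey if $\nu_l=(l+1)^{\alpha-1}$. It has \emph{moderate growth} if $M_{l+j}\leq A^{l+j}M_lM_j$ for some $A$.

We shall use the functions $\Gamma(x)=\#\{l\geq0:\nu_l\leq x\}$ and
\[ \Phi(x)=\ln\sup_l\frac{x^l}{N_l}=\sum_l\ln^+\frac{x}{\nu_l},\qquad
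\Omega(y)=\ln\sup_l\frac{y^l}{M_l}=\sum_l\ln^+\frac{y}{\mu_l}. \]
For $0<s'<s$ and $0<r\leq\infty$ we set
\[ G_{s,s'}(r)=\int_{s'}^s\Gamma(t/r)\,\frac{dt}t\in[0,\infty]. \]
This equals $\Phi(s/r)-\Phi(s'/r)$ when $\nu$ is unbounded. It is non-increasing in $r$, additive in the interval $[s',s]$, and unchanged when $s,s',r$ are multiplied by the same number. If $s'\leq s/e$, then
\begin{equation}\label{GG}
\Gamma(s/(er))\leq G_{s,s'}(r)\leq\ln(s/s')\,\Gamma(s/r).
\end{equation}

\subsection{An arithmetic condition}

Let $\omega\in\R^n$ be non-resonant. For integers $j\geq1$, let
\[ R_j=\{k\in\Z^n\setminus\{0\}:|k\cdot\omega|\leq e^{-j}|k|\},\qquad Q_j=\min_{k\in R_j}|k| . \]
Dirichlet's principle gives $Q_j\leq Ce^j$. For $J\leq J'\leq\infty$, a \emph{chain} on $[J,J')$ is a sequence of seminorms $p_J\geq p_{J+1}\geq\cdots$ on $\R^n$ such that
\[ p_j(k)-p_{j+1}(k)\geq1\qquad\text{for all }k\in R_j,\ J\leq j<J'. \]
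Let $\rho(J,J')$ be the infimum of the numbers $r$ for which there is a chain with $p_J\leq r|\cdot|$, and let $\rho_J=\rho(J,\infty)$. By compactness, $\rho_J=\sup_{J'<\infty}\rho(J,J')$. Chains can be added, and multiples of the Euclidean norm can be used as seminorms. Hence
\begin{equation}\label{basic}
\rho(J,J'')\leq\rho(J,J')+\rho(J',J''),\qquad \frac1{Q_J}\leq\rho(J,J')\leq\sum_{J\leq j<J'}\frac1{Q_j}\quad(J<J').
\end{equation}
The last sum is a piece of the Bruno series (see \cite{CLGMM} for such forms of it). It charges the loss of analyticity caused by a resonance to all directions, whereas $\rho$ charges only what convexity requires. Our condition is
\begin{equation}\label{T}\tag{T$_M$}
\text{for every $s>0$ there is $s'\in(0,s)$ such that $j\leq G_{s,s'}(\rho_j)$ for all large $j$.}
\end{equation}
It implies $\rho_j\to0$, because $G_{s,s'}(r)=0$ for $r>s$. In the usual classes it takes a simpler form.

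\begin{proposition}\label{compare}
\begin{enumerate}
\item[(i)] $\mathrm{BR}_M$ implies $\nu_j\rho_j\to0$, which implies \eqref{T}.
\item[(ii)] If $M$ has moderate growth, then \eqref{T} is equivalent to
\[ \lim_{j\to\infty}\nu_j\rho_j=0. \]
\item[(iii)] If $n=2$ and $J$ is large, then $\rho(J,J')\geq\frac12\sum_{J\leq j<J'}1/Q_j$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}, where $\mathrm{BR}_M$ is recalled. In the two examples below, $\omega=(1,\alpha)$ and $q_i$ are the denominators of the convergents of $\alpha$. Up to a bounded shift of $j$, the number $Q_j$ is comparable to $q_i$ for $\ln(q_{i-1}q_i)<j\leq\ln(q_iq_{i+1})$.

\begin{example}\label{ex1}
Let $M$ be any non-analytic sequence of moderate growth. Take all partial quotients equal to $1$, except along a sparse sequence of indices. At the $p$-th exceptional index $i$, let $l_p$ be the least integer with $\mu_{l_p}\geq Cq_i$, for a large constant $C$, and choose $\ln q_{i+1}\sim l_p/p$. We may assume $\nu_{l_{p+1}}\geq2\nu_{l_p}$. The corresponding values of $j$ contribute $O(1/(p\nu_{l_p}))$ to $\sum1/Q_j$, and for the other values $Q_j\geq e^{j/2}/C$. So \eqref{T} holds. The same values contribute at least $1/(2p)$ to the series $\sum\sigma_j$ of Appendix~\ref{app}, so $\mathrm{BR}_M$ fails.
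\end{example}

\begin{example}\label{ex2}
Let $\nu_l=\max(1,\log^*l)$, where $\log^*$ is the inverse of the tower function. This class is quasi-analytic and non-analytic, it has moderate growth, and $\Omega(y)$ is comparable to $y/\log^*y$. Take $\ln q_{i+1}\sim q_i\,i^{-\gamma}$ with $\gamma>1$. Bruno's condition holds. So does $\mathrm R_M$, which here reads $\ln q_{i+1}=o(\Omega(q_i))$. For the values of $j$ attached to $q_i$, the product $\nu_j\rho_j$ is comparable to $i^{2-\gamma}$. Thus \eqref{T} holds if and only if $\gamma>2$.
\end{example}

\subsection{KAM type results}

Consider on $\T^n\times\B$ the Hamiltonian
\begin{equation}\label{Ham}\tag{$*$}
H_\eps(\theta,I)=h(I)+\eps f(\theta,I),\qquad\nabla h(0)=\omega,\quad\det\nabla^2h(0)\neq0 .
\end{equation}
Write $\partial_\omega=\omega\cdot\nabla_\theta$ and $\Theta_0(\theta)=(\theta,0)$. A \emph{torus of frequency $\omega$} for $H$ is a map $\Theta$, homotopic to $\Theta_0$, such that $X_H\circ\Theta=\partial_\omega\Theta$.

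\begin{Main}\label{A}
Let $M$ satisfy \textup{(H1)}, let $\omega$ satisfy \eqref{T}, and let $h\in\U_s(\B)$ be as in \eqref{Ham}. There are $s',\eps_0,c>0$ with the following property. For every $f$ with $|f|_s\leq1$, there is a family $(\Theta_\eps)_{|\eps|<\eps_0}$ of embedded tori of frequency $\omega$ for $H_\eps$ such that
\[ |\Theta_\eps-\Theta_0|_{s'}\leq c|\eps|, \]
and such that $(\theta,\eps)\mapsto\Theta_\eps(\theta)-\Theta_0(\theta)$ belongs to $\U_{s'}(\T^n\times(-\eps_0,\eps_0))$.
\end{Main}

By Proposition~\ref{compare}, this contains \cite[Theorem A]{BF}. The arithmetic condition is weaker, (H2) is not assumed, $\sqrt\eps$ is replaced by $\eps$, and the dependence on $\eps$ is controlled. The converse holds without any further hypothesis. Let $h_\omega(I)=\omega\cdot I+\frac12|I|^2$.

\begin{Main}\label{Bthm}
Let $M$ satisfy \textup{(H1)}, and let $\omega$ be a non-resonant vector which does not satisfy \eqref{T}. There are $s>0$ and $f\in\U_s(\T^n)$ such that $h_\omega+\eps f$ has no family of tori of frequency $\omega$ which equals $\Theta_0$ at $\eps=0$ and belongs to $\U_{s'}(\T^n\times(-\eps_0,\eps_0))$, whatever $s',\eps_0>0$.
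\end{Main}

The statement of \cite{BF} does not ask for regularity in $\eps$. For $h_\omega$, and with constants that are uniform in $f$, it reads as follows.
\begin{itemize}
\item[(K$_M$)] For every $s>0$ there are $s',\eps_0,c>0$ such that, if $f\in\U_s(\T^n)$, $|f|_s\leq1$ and $|\eps|\leq\eps_0$, then $h_\omega+\eps f$ has a torus $\Theta$ of frequency $\omega$ with $|\Theta-\Theta_0|_{s'}\leq c\sqrt{|\eps|}$.
\end{itemize}

\begin{Main}\label{Cthm}
Let $M$ satisfy \textup{(H1)} and let $\omega$ be non-resonant. Assume either that $n=2$, or that $\nu_{F(l)}\geq2\nu_l$ for some primitive recursive function $F$ and all large $l$. Then \textup{(K$_M$)} is equivalent to \eqref{T}.
\end{Main}

The hypothesis on $\nu$ holds for all the non-analytic examples of \cite{BF}, and also when $\nu$ is any finite iterate of $\log$ or of $\log^*$. Example~\ref{ex1} shows that, for $n=2$, $\mathrm{BR}_M$ is optimal in no non-analytic class of moderate growth. Example~\ref{ex2} shows that $\mathrm R_M$ is not sufficient in general, even when Bruno's condition is added.

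Two points are not settled here. If $n\geq3$ and $\nu$ fails the hypothesis of Theorem~\ref{Cthm}, we deduce from (K$_M$) only a truncated form of \eqref{T}. In the analytic class, this form says that $\rho(j,F(j))\to0$ for every primitive recursive $F$. Also, our converse statements concern tori of class $M$, and do not exclude less regular ones.

\bigskip

Several tools are borrowed. The proof of Theorem~\ref{A} uses Moser's analytic approximation \cite{Mos}, as does \cite{Bou22}, and the Newton method for embeddings of \cite{LGJV}. The cones $R_j$ are those of the renormalization approach \cite{Koch,CLGMM}, and the idea of a directional loss of analyticity is from \cite{AC}. The converse statements rest on the positivity of Lindstedt coefficients of semi-standard type, which was used in one dimension in \cite{Dav,CM}. The use of potential theory in the parameter is in the spirit of \cite{PM}.

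\section{Approximation of ultra-differentiable functions}

We combine Dyn'kin's almost analytic extension \cite{Dyn} with H\"ormander's estimate. The latter says that on a bounded pseudoconvex domain, a closed $(0,1)$-form $g$ equals $\bar\partial v$ with $\|v\|_{L^2}\leq C\|g\|_{L^2}$, where $C$ depends only on the diameter \cite[Theorem 4.4.2]{Hor}. Let
\[ W_r=\{z=(\theta,I):|\Im z|<8r,\ |\Re I|<1/2\}. \]

\begin{lemma}\label{smooth}
Let $\nu$ be unbounded and $f\in\U_s(\T^n\times\B)$. For $r=4^{-i}$ small, there are holomorphic functions $f_r$ on $W_r$, real at real points, such that
\[ \sup_{W_r\cap\{\Im z=0\}}|f_r-f|+\sup_{W_{r/4}}|f_{r/4}-f_r|\leq Cr^{-2n-1}e^{-\Phi(cs/r)}|f|_s, \]
where $c=c(n)>0$ and $C=C(n,s)$.
\end{lemma}

\begin{proof}
Let $c=1/(32\sqrt{2n})$, $x=cs/r$ and $l=\Gamma(x)$, so that $N_lx^{-l}=e^{-\Phi(x)}$. With $y=\Im z$, put
\[ F_r(z)=\sum_{|\alpha|<l}\partial^\alpha f(\Re z)\,(iy)^\alpha/\alpha! . \]
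On $W=\{|y|<16r,\ |\Re I|<1\}$ we have $\sum|y_j|\leq s/(2x)$. The sum defining $\bar\partial F_r$ telescopes, and
\[ |\bar\partial F_r|\leq Cl N_l(2x)^{1-l}|f|_s\leq Cr^{-1}e^{-\Phi(x)}|f|_s . \]
In the coordinates $(e^{i\theta},I)$, the domain $W$ is bounded and pseudoconvex. Solve $\bar\partial v=\bar\partial F_r$ by H\"ormander's theorem. The interior estimate on balls of radius $r$ gives, on $W_r$,
\[ |v|\leq C\big(r^{-2n}\|v\|_{L^2}+r\sup|\bar\partial v|\big). \]
Let $f_r$ be $F_r-v$, symmetrized under complex conjugation. It remains to compare $F_{r/4}$ and $F_r$. Since $\nu_m\leq4x$ for $m<\Gamma(4x)$, their difference on $W_{r/4}$ is at most
\[ |f|_s\sum_{l\leq m<\Gamma(4x)}N_m(8x)^{-m}\leq2e^{-\Phi(x)}|f|_s.\qedhere \]
\end{proof}

The function $e^{-\Phi(x)}$ decays faster than any power of $x$. By telescoping and Cauchy's estimates, the derivatives of $f_r$ of order at most $3$ are therefore bounded by $C|f|_s$ on $\{|\Im z|<4r,\ |\Re I|<1/4\}$, uniformly in $r$. Moreover $f_r\to f$ in $C^2$ at the real points of this set. The same holds for functions of $I$ alone.

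\section{Application to KAM theory}

\subsection{Statement of the analytic KAM theorem}

Let $\TT_r=\{\theta\in\C^n/2\pi\Z^n:|\Im\theta|<r\}$. We write $\|\cdot\|_r$ for the supremum norm on $\TT_r$ and $\langle\cdot\rangle$ for the average on $\T^n$. We consider maps $K(\theta)=(\theta+u(\theta),v(\theta))$ with $u,v$ periodic.

\begin{proposition}\label{kam}
Let $S$ be an invertible symmetric matrix and $\beta\geq1$. There are $\delta\in(0,1)$ and $a\geq1$, depending only on $n,S,\beta$, with the following property. Let $\omega$ be non-resonant, and let $r\leq1$ and $J\geq5$ satisfy
\[ e^{-J}\leq r,\qquad a\rho_J\leq r. \]
Let $K$ be holomorphic on $\TT_r$, with $\|DK-D\Theta_0\|_r\leq\delta$. Let $H$ be holomorphic on the $r$-neighborhood of $K(\TT_r)$, with $|\nabla^2H|\leq\beta$ and $|\nabla_I^2H-S|\leq\delta$ there. If
\[ \epsilon=\|X_H\circ K-\partial_\omega K\|_r\leq e^{-aJ}, \]
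then $H$ has a torus $K'$ of frequency $\omega$, holomorphic on $\TT_{r/2}$, with $\langle u'\rangle=\langle u\rangle$ and
\[ \|K'-K\|_{r/2}\leq e^{aJ}\epsilon. \]
The map $K'$ is real if the data are real, and it depends holomorphically on any parameters on which the data depend holomorphically.
\end{proposition}

The important feature is that the threshold is $e^{-aJ}$, where $J$ is essentially the first index at which $\rho_J$ falls below the width $r$.

\subsection{KAM step}

Let $b$ be a large constant, to be chosen, and assume $a\geq16b$. Put $j_0=J$ and $j_{i+1}=j_i+\lceil j_i/2\rceil\leq1.6j_i$. Choose a chain on $[J,\infty)$ with $p_J\leq(2r/a)|\cdot|$, and define the norms
\[ q_i=\tfrac r2(1+2^{-i-1})|\cdot|+2b\,p_{j_i}. \]
They lie between $\frac r2|\cdot|$ and $r|\cdot|$. With $\sigma_i=2^{-i-3}r\geq e^{-2j_i}$, we have
\begin{equation}\label{drop}
q_i-q_{i+1}\geq\sigma_i|\cdot|,\qquad q_i(k)-q_{i+1}(k)\geq\sigma_i|k|+bj_i\quad(k\in R_{j_{i+1}}).
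\end{equation}
For a norm $q$, let $\TT(q)$ be the tube where $\xi\cdot\Im\theta<q(\xi)$ for all $\xi\neq0$. On this tube $\sup|e^{ik\cdot\theta}|=e^{q(k)}$, and the Fourier coefficients of a holomorphic function satisfy $|g_k|\leq e^{-q(k)}\sup|g|$.

Fix $i$ and write $j=j_i$. In this section $C$ depends only on $n,S,\beta$. Let $\Pi$ be the projection on the modes of $R_{j_{i+1}}$, and let $\mathcal G$ invert $\partial_\omega$ on the other non-zero modes. Thus
\[ \partial_\omega\mathcal Gg=\mathcal G\partial_\omega g=g-\langle g\rangle-\Pi g. \]
Differentiation and $\mathcal G$ have norm at most $e^{Cj}$ if we subtract $(\sigma_i/10)|\cdot|$ from the norm defining the tube. We shall do so fewer than ten times in a row. By \eqref{drop}, $\Pi$ maps functions on any of the resulting tubes to functions on $\TT(q_{i+1})$, with norm at most $e^{(C-b)j}$.

Suppose that the current map $K$ is holomorphic on $\TT(q_i)$, is within $r/4$ of the initial map, and satisfies $|DK-D\Theta_0|\leq2\delta$. Suppose that $E=X_H\circ K-\partial_\omega K$ is bounded there by $\epsilon_i\leq e^{-bj}$. Indices $1$ and $2$ will denote the angle and action components. Put $L=DK$, $A=DX_H\circ K$, and
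\[ P=\begin{pmatrix}L_1&0\\L_2&L_1^{-T}\end{pmatrix},\qquad T=L_1^{-1}(\nabla_I^2H\circ K)L_1^{-T},\qquad Y=L_1^TL_2-L_2^TL_1 . \]
For $\delta$ small, $P^{\pm1}$ and $\langle T\rangle^{-1}$ are bounded by $C$. Let $\mathbb J$ be the matrix such that $X_H=\mathbb J\nabla H$. Then $Y=L^T\mathbb JL$, and $\langle Y\rangle=0$ because $Y$ represents an exact form. From $\partial_\omega L=AL-DE$ we get
\[ \partial_\omega Y=-DE^T\mathbb JL-L^T\mathbb JDE . \]
Since $Y=\mathcal G\partial_\omega Y+\Pi Y$, it follows that $|Y|\leq e^{(C-b)j}$ on $\TT(q_{i+1})$.

The same identity shows that $Z=P^{-1}(AP-\partial_\omega P)$ has first block column $P^{-1}DE$, and second block column $(T,\,-YT-DE_1^TL_1^{-T})$. Hence, on $\TT(q_{i+1})$,
\begin{equation}\label{Z}
\Big|Z-\begin{pmatrix}0&T\\0&0\end{pmatrix}\Big|\leq e^{(C-b)j}.
\end{equation}
Let $\eta=P^{-1}E$. Then $\eta_2=L^T\mathbb JE-YL_1^{-1}E_1$, and $L^T\mathbb JE=-\nabla(H\circ K)-Y\omega$ has zero average. So $|\langle\eta_2\rangle|\leq e^{(C-b)j}\epsilon_i$. Define
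\[ \xi_2=\mathcal G\eta_2+c_2,\qquad \xi_1=\mathcal G(\eta_1+T\xi_2)+c_1, \]
where the constants $c_2$ and $c_1$ are determined by $\langle\eta_1+T\xi_2\rangle=0$ and $\langle L_1\xi_1\rangle=0$. The correction $P\xi$ and its derivative are bounded by $e^{Cj}\epsilon_i$. By Taylor's formula, the error of $K+P\xi$ is
\[ P(\eta+Z\xi-\partial_\omega\xi)+O(e^{Cj}\epsilon_i^2). \]
If $Z$ is replaced by the triangular matrix in \eqref{Z}, the bracket becomes $(\Pi(\eta_1+T\xi_2),\ \langle\eta_2\rangle+\Pi\eta_2)$. Therefore the new error is bounded on $\TT(q_{i+1})$ by
\begin{equation}\label{step}
\epsilon_{i+1}=e^{(C-b)j_i}\epsilon_i .
\end{equation}

\subsection{Iterations and convergence}

\begin{proof}[Proof of Proposition~\ref{kam}]
Take $b\geq3C$ and $\epsilon_0=\epsilon$. By \eqref{step} and $j_{i+1}-j_i\leq0.6j_i$, we have inductively
\[ \epsilon_i\leq e^{-b(j_i-J)}\epsilon\leq e^{-bj_i}. \]
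The corrections and their derivatives add up to at most $\sum e^{Cj_i}\epsilon_i\leq e^{bJ}\epsilon$. This is less than $\min(\delta,r/4)$ if $b$ is large, so the hypotheses of the step hold for all $i$. The maps converge uniformly on $\TT_{r/2}$. Each step preserves $\langle u\rangle$, reality, and holomorphic dependence on parameters.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

If $\nu$ is bounded, $h$ and $f$ are holomorphic on a fixed complex neighborhood of $\T^n\times\{0\}$. Since $\rho_j\to0$, it is enough to apply Proposition~\ref{kam} once, with $K=\Theta_0$ and $\eps$ in a small complex disc.

Assume that $\nu$ is unbounded. Let $r_i=4^{-i}$, write $\eps=\lambda\eps_0$, and put
\[ H_i=h_{r_i}+(\omega-\nabla h_{r_i}(0))\cdot I+\lambda\eps_0f_{r_i}. \]
Let $S=\nabla^2h(0)$. For $i_0$ large, $\eps_0$ small, $i\geq i_0$ and $|\lambda|\leq2$, the function $H_i$ satisfies the bounds of Proposition~\ref{kam}, with a fixed $\beta$, on
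\[ W_i'=\{|\Im z|<4r_i,\ |\Re I|<2r_{i_0}\}. \]
By Lemma~\ref{smooth}, $|\nabla H_i-\nabla H_{i-1}|\leq d_i:=Cr_i^{-2n-2}e^{-\Phi(cs/(4r_i))}$ on $W'_i$.

Let $\ell_i$ be the least integer with $a\rho_{\ell_i}\leq r_i$, and let $J_i=2\ell_i$. Since $\rho_j\geq e^{-j}/C$, we have $e^{-J_i}\leq r_i$ for large $i$. Since $\rho_{\ell_i-1}>r_i/a$, condition \eqref{T} gives, for every $s_1$, some $s_2$ such that
\[ \ell_i-1\leq\Phi(as_1/r_i)-\Phi(as_2/r_i)\qquad\text{for large }i. \]
We add a fixed number of these inequalities, over consecutive intervals $[s_2,s_1]$. This yields $s''>0$ such that, for large $i$,
\begin{equation}\label{gain}
e^{aJ_i}d_i\leq r_i^3e^{-\Phi(s''/r_i)} .
\end{equation}
Fix $i_0$ large accordingly, and set $K_{i_0-1}=\Theta_0$. We construct tori $K_i$ of frequency $\omega$ for $H_i$, holomorphic on
\[ \TT_{r_i/2}\times\{\lambda:\operatorname{dist}(\lambda,[-1,1])<r_i/2\}, \]
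real at real points, equal to $\Theta_0$ at $\lambda=0$, and such that
\begin{equation}\label{incr}
|K_i-K_{i-1}|\leq r_i^3e^{-\Phi(s''/r_i)} .
\end{equation}
For $i=i_0$, the error of $\Theta_0$ is $O(\eps_0)$, and Proposition~\ref{kam} gives $K_{i_0}$ if $\eps_0$ is small.

Let $i>i_0$, $\theta\in\TT_{r_i}$ and $\operatorname{dist}(\lambda,[-1,1])<r_i$. By \eqref{incr} and Cauchy's estimates, $K_{i-1}-\Theta_0$ and its first derivatives in $(\theta,\lambda)$ are $O(r_{i_0}^2)$. As $K_{i-1}$ is real at real points, $|\Im K_{i-1}|\leq2r_i$. So the $r_i$-neighborhood of its image lies in $W_i'$, and its error for $H_i$ is at most $d_i$. By \eqref{gain}, Proposition~\ref{kam} applies with $r=r_i$ and $J=J_i$, and it gives $K_i$.

Finally, $e^{-\Phi(x)}\leq N_lx^{-l}$ for all $l$. Hence \eqref{incr} gives, at real points and for all derivatives $\partial^\alpha$ in $(\theta,\lambda)$,
\[ |\partial^\alpha(K_i-K_{i-1})|+|\partial^\alpha\partial_\lambda(K_i-K_{i-1})|\leq Cr_i^2M_{|\alpha|}(C/s'')^{|\alpha|}. \]
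So $K_i$ converges to a torus of $H_\eps$. This torus and its $\lambda$-derivative belong to some $\U_{s'}$, with bounds independent of $f$, and it equals $\Theta_0$ at $\lambda=0$. The theorem follows. \qed

\section{Converse statements}

In this section, $C$ and $C_1$ depend only on $n$ unless the context shows otherwise. If $\nu$ is bounded, we assume $\nu\equiv1$, which only rescales $s$.

\subsection{Blocks of resonances}

Let $c_0=1/(8n+8)$. For an integer $A$, put $A^+=\lceil e^{c_0A}\rceil$.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(i)] For large $A$, the set $[A,A^+)$ is a union of at most $n+1$ intervals of integers with the following property. If $j$ lies in the interval whose last element is $b$, if $k\in R_j$ and if $|k|\leq(A^+)^2$, then $|k\cdot\omega|\leq e^{-b/2}$.
\item[(ii)] Let $J$ be large, and assume $j/Q_j\leq r$ for all $j\geq J$. Then $e^{-J}\leq r$, and $\rho(j,j')\leq Cr$ whenever $J\leq j\leq j'\leq e^j$.
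\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=(A^+)^2$. The span of $\{k\in R_j:|k|\leq B\}$ is non-increasing in $j$, and we take the intervals on which it is constant. A vector $k$ as in (i) is a linear combination of at most $n$ independent vectors of $R_b$ of norm at most $B$. By Cramer's rule the coefficients are at most $B^n$. Hence $|k\cdot\omega|\leq nB^{n+1}e^{-b}\leq e^{-b/2}$.

In (ii), the first claim follows from $Q_J\leq Ce^J$. Let $A=\lceil j/c_0\rceil$, so that $A^+\geq e^j$. We have $\sum_{j\leq l<A}1/Q_l\leq Cr$. On an interval given by (i), $Q_l\geq\min(B,Q_{\lfloor b/2\rfloor})$. So $\sum_{A\leq l<A^+}1/Q_l\leq3(n+1)r+1/A^+$, and \eqref{basic} concludes.
\end{proof}

\subsection{From Lindstedt coefficients to chains}

A torus of frequency $\varpi$ for $h_\omega+\eps f(\theta)$ has the form $(\theta+u,\ \partial_\varpi u+\varpi-\omega)$, where
\begin{equation}\label{EL}
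\partial_\varpi^2u+\eps\nabla f(\theta+u)=0 .
\end{equation}
Let $\varpi$ be non-resonant and let $f$ be a trigonometric polynomial, real or complex. There is a unique formal series $\sum_{d\geq1}\eps^du^{(d)}[f]$ with zero average which solves the non-constant modes of \eqref{EL}. The coefficient $u^{(d)}[f]$ is a homogeneous polynomial of degree $d$ in $f$. In particular,
\begin{equation}\label{phase}
u^{(d)}[V]=\frac1{2\pi}\int_0^{2\pi}e^{-id\varphi}\,u^{(d)}[g_\varphi]\,d\varphi,\qquad g_\varphi=2\Re(e^{i\varphi}V).
\end{equation}
We say that a complex trigonometric polynomial $V$ is \emph{$(r,J)$-small} if $|V_m|\leq e^{-r|m|-J^3}$ for all $m\in\Z^n$.

\begin{proposition}\label{key}
Let $J$ be large, $J<J'<\infty$ and $r\leq1$, and assume $j/Q_j\leq r$ for all $j\geq J$. Let $\varpi$ be non-resonant, with $|\varpi-\omega|\leq e^{-J'}$. Assume that, for the frequency $\varpi$,
\[ \sup_{\T^n}|u^{(d)}[V]|\leq2^{-d}\qquad\text{for all $d<J'$ and all $(r,J)$-small $V$.} \]
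Then $\rho(J,J')\leq C_1r$.
\end{proposition}

\begin{proof}
Let $A_0=\lceil J/c_0\rceil$, $A_{i+1}=A_i^+$ and $B_i=A_{i+1}^2$. Call $i$ \emph{good} if $i\geq2$ and $A_{i+2}\leq J'$. In that case $2B_i<J'$. The part of $[J,J')$ not covered by good blocks $[A_i,A_{i+1})$ lies in five intervals, to which Lemma~\ref{blocks}(ii) applies. So it suffices to construct a chain on the union of the good blocks.

\medskip\noindent\textit{1. Positivity.} Fix a unit vector $w$, and let $\CC$ be the closed cone of vectors whose angle with $w$ is at most $\pi/6$. Let $a_m=e^{-r|m|-J^3}$, and take $V=-\sum a_me^{im\cdot\theta}$, where the sum is over $m\in\CC\cap\Z^n$ with $0<|m|<J'$. With $u=-iU$, equation \eqref{EL} reads
\[ (k\cdot\varpi)^2U_k=\eps\sum_mm\,a_m\big(e^{im\cdot\theta+m\cdot U}\big)_k . \]
Scalar products of vectors of $\CC$ are non-negative. By induction, all the coefficients $U^{(d)}_k$ lie in $\CC$, and they vanish unless $k\in\CC$ and $d\leq2|k|$. We may therefore set $\eps=1$. Put $y_k=|U_k|/64$, so that $m\cdot U_k\geq32y_k$. By hypothesis, $y_k\leq1$ for $2|k|<J'$.

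Keeping a single term of the exponential series, we get
\begin{equation}\label{graft}
y_k\geq\frac{a_m\,y_{k_1}\cdots y_{k_p}}{100\,n!\,(k\cdot\varpi)^2}\qquad\text{if }k=m+k_1+\dots+k_p,\quad0\leq p\leq n,
\end{equation}
where $m$ is a mode of $V$ and the $k_a$ are non-zero integer vectors of $\CC$. Next, apply $-iw\cdot\nabla$ to the exponential and keep a single term of the resulting product. For $k=k'+k''$ this gives
\[ (w\cdot k)(k\cdot\varpi)^2\,w\cdot U_k\geq32\,(w\cdot k'')\,y_{k''}\,(k'\cdot\varpi)^2\,w\cdot U_{k'} . \]
Suppose that $k'$ and $k''$ are parallel, and that each has norm at least $|k|/3$. Then $y_k\geq\frac{32}{27}\frac{\sqrt3}2y_{k'}y_{k''}\geq y_{k'}y_{k''}$. By repeated halving we obtain
\begin{equation}\label{power}
y_{lk}\geq y_k^{\,l}\qquad(l\geq1).
\end{equation}

\noindent\textit{2. Convex envelopes.} Let $\gamma(k)=-\ln y_k$. For $i$ up to the last good index, and $\xi\in\CC$, let
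\[ \pi_i(\xi)=\min\Big\{r|\xi_0|+\sum\lambda_a\gamma(k_a)\ :\ \xi=\xi_0+\sum\lambda_ak_a\Big\}. \]
Here $\xi_0\in\CC$, $\lambda_a\geq0$, and $k_a$ ranges over the non-zero integer vectors of $\CC$ of norm at most $B_i$. For these vectors $0\leq\gamma(k_a)<\infty$. So the functions $\pi_i$ are sublinear on $\CC$, non-increasing in $i$, and lie between $0$ and $r|\cdot|$.

Let $i$ be good and $A_i\leq b<A_{i+1}$. We claim that, for non-zero $k\in\CC\cap\Z^n$,
\begin{equation}\label{cut}
|k|\leq B_i,\quad|k\cdot\omega|\leq e^{-b/2}\quad\Longrightarrow\quad\pi_{i-2}(k)-\pi_i(k)\geq b/2 .
\end{equation}
Take an optimal representation of $k$ for $\pi_{i-2}$. By Carath\'eodory's argument, we may assume that it has at most $n$ terms $\lambda_ak_a$, all with $\lambda_a>0$. Let $l_a=\lceil\lambda_a\rceil-1$ and $m=k-\sum l_ak_a$. Then $m$ is a non-zero integer vector of $\CC$, with $|m|\leq2|k|<J'$ and $|m|\leq|\xi_0|+nB_{i-2}$. Also $|k\cdot\varpi|\leq2e^{-b/2}$. By \eqref{graft} and \eqref{power},
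\[ \pi_i(k)\leq\gamma(k)\leq\pi_{i-2}(k)+nB_{i-2}+J^3+C-b . \]
Since $B_{i-2}=A_{i-1}^2$, $b\geq e^{c_0A_{i-1}}$ and $A_{i-1}\geq e^J$, this proves \eqref{cut}.

\medskip\noindent\textit{3. Construction of the chain.} Let $P_i=\pi_{i-2}+\pi_{i-1}$, so that $P_i-P_{i+1}=\pi_{i-2}-\pi_i$. As $j$ runs through the $i$-th block, we move along the segment from $P_i$ to $P_{i+1}$. We spend a fraction at least $1/(n+1)$ of the segment, in equal steps, on each interval given by Lemma~\ref{blocks}(i). Such an interval has at most $b$ elements. By \eqref{cut}, we obtain sublinear functions $p_j$ on $\CC$, with $0\leq p_{j+1}\leq p_j\leq2r|\cdot|$, such that
\[ p_j(k)-p_{j+1}(k)\geq\frac1{2n+2}\qquad\text{for }k\in R_j\cap\CC,\ |k|\leq B_i. \]
Define $\tilde p_j(\xi)=40r\cos(\pi/9)|\xi|$ outside $\CC$, and on $\CC$ put
\[ \tilde p_j(\xi)=\max\{p_j(\xi)+40r\,w\cdot\xi,\ 40r\cos(\pi/9)|\xi|\}. \]
Near $\partial\CC\setminus\{0\}$ the second term is the larger one, so $\tilde p_j$ is convex on $\R^n$. On the cone $\CC'$ of angle $\pi/9$ around $w$, the first term is the larger one. The norms $\tilde p_j(\xi)+\tilde p_j(-\xi)$ are thus non-increasing in $j$, are bounded by $84r|\xi|$, and decrease by at least $1/(2n+2)$ at the vectors above which lie in $\CC'$.

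Sum these norms over a finite set of vectors $w$ whose cones $\CC'$ cover $\R^n$, and multiply by $2n+2$. The vectors with $|k|>B_i$ are handled by adding a multiple of $|\cdot|$ whose coefficient decreases by $1/B_i$ at each step of the $i$-th block. This costs at most $\sum1/A_{i+1}\leq2e^{-J}\leq2r$.
\end{proof}

\subsection{The linear condition and windows}

Replacing $\rho_j$ by $j/Q_j$ in \eqref{T} gives the condition attached to the linear problem:
\begin{equation}\label{L}\tag{L$_M$}
\text{for every $s>0$ there is $s'\in(0,s)$ such that $j\leq G_{s,s'}(j/Q_j)$ for all large $j$.}
\end{equation}

\begin{lemma}\label{linear}
Assume that for every $s$ there are $s'<s$ and $C$ such that, for all large $k\in\Z^n$,
\begin{equation}\label{div}
(k\cdot\omega)^{-2}\leq Ce^{\Omega(s|k|)-\Omega(s'|k|)} .
\end{equation}
Then \eqref{L} holds.
\end{lemma}

\begin{proof}
Let $\chi(x)=\min(\ln(s/s'),\ln^+x)$. Then
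\[ \Omega(sQ)-\Omega(s'Q)=\sum_l\chi(sQ/\mu_l),\qquad G_{s,s'}(r)=\sum_l\chi(s/(r\nu_l)). \]
The first expression is non-decreasing in $Q$. Let $\psi(Q)=\max_{0<|k|\leq Q}|k\cdot\omega|^{-1}$. By Dirichlet's principle $Q\leq C\psi(Q)$, so
\[ j\leq\ln(Q_j\psi(Q_j))\leq2\ln\psi(Q_j)+C\leq\Omega(sQ_j)-\Omega(s'Q_j)+C . \]
Adding three such inequalities and renaming $s'$, we get $2j\leq\sum_l\chi(sQ_j/\mu_l)$ for large $j$.

Let $r=j/Q_j$. If $r\nu_j\leq s$, then $G_{es,s}(r)\geq j$. Otherwise the terms with $l\geq j$ vanish, and for $l<j$ we have
\[ \chi(sQ_j/\mu_l)\leq\chi(s/(r\nu_l))+\ln\frac j{l+1}. \]
The last logarithms add up to at most $j$, so $G_{s,s'}(r)\geq j$. In both cases $G_{es,s'}(r)\geq j$.
\end{proof}

Fix $s\leq1/2$, $s'\leq s/e$ and $J_0$. A \emph{window} is a triple $(r,J,J')$ with $J'$ finite and
\[ J\geq J_0,\qquad G_{s,s'}(r)<J<J'\leq\Gamma(2s/r). \]
Decreasing $s'$ or increasing $J_0$ removes windows, and we shall do so freely. In a window,
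\begin{equation}\label{win}
r\leq1,\qquad\Gamma(s/(er))<J,\qquad\nu_l\leq2s/r\quad\text{for }l<J'.
\end{equation}

\begin{lemma}\label{prep}
Assume \eqref{L}, and let $s\leq1/2$ and $0<\kappa\leq1$. There are $s'$ and $J_0$ such that $J\geq J_0$ and $J>G_{s,s'}(r)$ imply
\[ j/Q_j\leq\kappa r\quad\text{for all }j\geq\kappa J,\qquad\text{and}\qquad 1/r\leq e^{\kappa J+1}. \]
Moreover, in a window, every $(r,J)$-small $V$ satisfies $|g_\varphi|_{s_1}\leq e^{-J^3/2}$, where $s_1=s/(2e)$.
\end{lemma}

\begin{proof}
By repeated use of \eqref{L}, there is $s'$ such that, for large $j$,
\[ j/\kappa\leq G_{\kappa s,\kappa s'}(j/Q_j)=G_{s,s'}(j/(\kappa Q_j)). \]
If $j/Q_j>\kappa r$, this gives $j/\kappa<J$, which proves the first claim. The second follows from $Q_j\leq Ce^j$.

From the definitions, $\Omega(s_1y)\leq\Phi(2s_1/r)+ry/2$. Since $|e^{im\cdot\theta}|_{s_1}\leq e^{\Omega(s_1|m|)}$, we get
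\[ |g_\varphi|_{s_1}\leq Cr^{-n}e^{\Phi(s/(er))-J^3}. \]
Finally, $\Phi(s/(er))\leq J\ln(1/r)\leq2J^2$ by \eqref{win}.
\end{proof}

Both converse theorems will be reduced to the following property, in which $C$ depends only on $n$:
\begin{equation}\label{W}\tag{W}
\text{for every $s\leq1/2$ there are $s',J_0$ such that $\rho(J,J')\leq Cr$ in every window.}
\end{equation}

\begin{lemma}\label{glue}
Conditions \eqref{L} and \eqref{W} together imply \eqref{T}.
\end{lemma}

\begin{proof}
If $\nu\equiv1$, take $r=2s$. Then $J'$ is unrestricted, so $\rho_J\leq2Cs$ for large $J$. Thus $\rho_j\to0$, which is \eqref{T} in this case.

Let $\nu$ be unbounded. For small $r$, put $J(r)=\lfloor G_{s,s'}(r)\rfloor+1$ and $J'=\max\{J(r),\Gamma(2s/r)\}$. By \eqref{GG}, $J(r/2)\leq e^{J'}$. Apply \eqref{W} on $[J(r),J')$, and Lemmas~\ref{prep} and~\ref{blocks}(ii) on the rest of $[J(r),J(r/2))$. We get $\rho(J(r),J(r/2))\leq Cr$. Summing over $r,r/2,r/4,\dots$ gives $\rho_{J(r)}\leq2Cr$.

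In particular $\rho_j\to0$. For large $j$ and $r=\rho_j/(3C)$, we must have $J(r)>j$. This means $j\leq G_{3Cs,3Cs'}(\rho_j)$. As $C$ does not depend on $s$, we obtain \eqref{T}.
\end{proof}

\begin{remark}
Suppose $\nu_{2^l}\geq2\nu_l$ for large $l$. By \eqref{win}, every window has $J'\leq2^{2^{2^J}}$. So \eqref{L} alone implies \eqref{W}, by Lemma~\ref{blocks}(ii), and hence implies \eqref{T}. For example, in the Gevrey class of order $\alpha>1$ it is enough that $j^\alpha/Q_j\to0$. This is the Hamiltonian counterpart of the result of \cite{Bou22}. The tail $\rho_j$ is needed for classes closer to the analytic one, such as that of Example~\ref{ex2}.
\end{remark}

\subsection{Proof of Theorem~\ref{Bthm}}

Assume that for every $s$, every $f\in\U_s(\T^n)$ has a family of tori as in the statement. We must prove \eqref{T}. By (H1), the class is stable under composition (see \cite[\S2.5]{BF}). After a translation of $\theta$ depending on $\eps$, we may therefore assume $\langle u\rangle=0$.

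Let $\mathcal E$ be the closure of the real trigonometric polynomials in $\U_s(\T^n)$. Let $\mathcal E_m$ be the set of $f\in\mathcal E$ for which \eqref{EL}, with $\varpi=\omega$, has a solution on $\T^n\times(-1/m,1/m)$ satisfying $\langle u\rangle=0$, $u(\cdot,0)=0$ and $|u|_{1/m}\leq m$. These sets cover $\mathcal E$, and they are closed by Ascoli's theorem. By Baire's theorem, some $\mathcal E_m$ contains a ball of radius $\delta>0$ centered at a trigonometric polynomial $f_0$.

For a trigonometric polynomial $f$ in this ball, the Taylor coefficients of $u$ at $\eps=0$ are the $u^{(d)}[f]$, because $\omega$ is non-resonant. Hence
\[ \sup|u^{(d)}[f]|\leq m^{d+1}N_d,\qquad|u^{(1)}_k[f]|\leq C|k|e^{-\Omega(|k|/(m\sqrt n))} . \]
Now $u^{(d)}[g]$ is the leading coefficient of the polynomial $t\mapsto u^{(d)}[f_0+tg]$. By Chebyshev's bound for leading coefficients, there is $C_s$ such that all real trigonometric polynomials $g$ satisfy
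\begin{equation}\label{lind}
\sup|u^{(d)}[g]|\leq(C_s\nu_d|g|_s)^d,\qquad|u_k^{(1)}[g]|\leq C_s|g|_s|k|e^{-\Omega(|k|/(m\sqrt n))}.
\end{equation}
For $g=\cos(k\cdot\theta)$, we have $|u^{(1)}_k[g]|=|k|/(2(k\cdot\omega)^2)$ and $|g|_s\leq e^{\Omega(s|k|)}$. This gives \eqref{div}, and therefore \eqref{L}.

Consider a window, an $(r,J)$-small $V$, and $d<J'$. We have $\nu_d\leq1/r\leq e^{J+1}$. By \eqref{phase}, Lemma~\ref{prep} and \eqref{lind} with $s_1$ in place of $s$,
\[ \sup|u^{(d)}[V]|\leq\big(C_{s_1}e^{J+1-J^3/2}\big)^d\leq2^{-d} \]
if $J_0$ is large. Proposition~\ref{key} with $\varpi=\omega$ gives \eqref{W}, and Lemma~\ref{glue} concludes. \qed

\subsection{Proof of Theorem~\ref{Cthm}}

By Theorem~\ref{A}, \eqref{T} implies (K$_M$). From now on we assume (K$_M$), and we normalize tori by $\langle u\rangle=0$. We first recall a classical uniqueness property of convex systems.

\begin{lemma}\label{unique}
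For real $\eps f$ and non-resonant $\varpi$, equation \eqref{EL} has at most one real smooth solution with $\langle u\rangle=0$ and $|Du|<1$.
\end{lemma}

\begin{proof}
For a solution, $\partial_\varpi Y=0$ and $\langle Y\rangle=0$, so the torus is a Lagrangian graph. Its velocity field $X(x)$ is thus a closed form, of class $c$ say, and $\frac12|X|^2+\eps f$ is a constant $\mathsf e$. Let $\mathsf m$ be the image of Haar measure under $\mathrm{Id}+u$. It is invariant under $X$, with rotation vector $\varpi$. For a second solution, we obtain
\[ \int|X-X'|^2d\mathsf m=\int\big(|X'|^2-|X|^2+2X\cdot(X-X')\big)d\mathsf m=2(\mathsf e'-\mathsf e)+2(c-c')\cdot\varpi . \]
The right-hand side changes sign when the solutions are exchanged, so $X=X'$. Two conjugacies of $X$ to $\varpi$ which are homotopic to the identity differ by a translation, and the normalization makes this translation trivial.
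\end{proof}

Apply (K$_M$) to $f=e^{-\Omega(s|k|)}\cos(k\cdot\theta)$, with $\eps$ small and fixed. By Lemma~\ref{unique}, $u$ is invariant under the translations which preserve $f$, so its spectrum lies in $\Z k$. As $u$ is bounded in $C^3$, it follows that $k\cdot u\to0$ uniformly as $k\to\infty$. The $k$-th Fourier coefficient of \eqref{EL} then gives
\[ \tfrac14\eps|k|e^{-\Omega(s|k|)}\leq(k\cdot\omega)^2|u_k|\leq C(k\cdot\omega)^2e^{-\Omega(s'|k|/\sqrt n)} . \]
So \eqref{div} and \eqref{L} hold.

The next lemma recovers the bound on the Lindstedt coefficients from real tori. Width that is lost for complex values of the parameter is regained from the real values, at the cost of shrinking the disc of parameters.

\begin{lemma}\label{rounds}
For every $s\leq1/2$ there are $\kappa,s',J_0$ with the following property. If a window admits a subdivision $J=j_0<\dots<j_m=J'$ with $m\leq J$ and $\rho(j_i,j_{i+1})\leq\kappa r$ for all $i$, then $\rho(J,J')\leq C_1r$.
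\end{lemma}

\begin{proof}
Let $s_1'$ be the width given by (K$_M$) for $s_1=s/(2e)$. Put
\[ \sigma=\kappa_0r,\qquad\kappa_0=\min\{1/8,\ s_1'/(16e\sqrt n\,s)\}. \]
Let $a$ be given by Proposition~\ref{kam} for $S=\mathrm{Id}$ and $\beta=2$. We take $\kappa$ small in terms of $n,a,\kappa_0$, then $s'$ as in Lemma~\ref{prep}, and then $J_0$ large. In particular $1/\sigma\leq e^{2\kappa J}$.

Let $V$ be $(r,J)$-small, $g=g_\varphi$, and $|t|<\tau=4^{J+2}$. Then $|tg|_{s_1}$ and the $C^2$ norm of $tg$ on $\TT_{r/2}$ are at most $e^{-J^3/3}$.

\medskip\noindent\textit{1. Diophantine frequencies.} For each $j\geq J$, a measure estimate gives a vector $\omega_j$ with $|\omega_j-\omega|\leq e^{-j}$ and $|k\cdot\omega_j|\geq e^{-j}|k|^{-n}/C$ for all $k\neq0$. For $l\leq j$ we have $R_l(\omega_j)\subset R_{l-1}(\omega)$. For $l>j$ we have
\[ Q_l(\omega_j)\geq\max\big\{Q_{j-1},\ (e^{l-j}/C)^{1/(n+1)}\big\}, \]
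and hence $\sum_{l>j}1/Q_l(\omega_j)\leq Cj/Q_{j-1}+Ce^{-j}\leq C\kappa r$.

Suppose that $J\leq j_*\leq j$ and $\rho(j_*,j)\leq\kappa r$, and let $J_1=\lfloor j_*/(12a)\rfloor$. By \eqref{basic} and Lemma~\ref{prep},
\[ \rho_{J_1}(\omega_j)\leq\rho(J_1-1,j_*)+\kappa r+C\kappa r\leq C\kappa r\ln(12a)\leq\frac\sigma{16a}. \]
Write $E_j(u)=\partial_{\omega_j}^2u+t\nabla g(\theta+u)$. Proposition~\ref{kam}, applied with $\omega_j$ and $J_1$, gives the following statement for $\sigma/16\leq\sigma'\leq\sigma$.
\begin{itemize}
\item[($\sharp$)] If $\langle u\rangle=0$, $\|u\|_{2\sigma'}\leq e^{-J/30}$ and $\|E_j(u)\|_{\sigma'}\leq e^{-j_*/6}$, then there is $u'$ with $E_j(u')=0$, $\langle u'\rangle=0$ and $\|u'-u\|_{\sigma'/2}\leq e^{-j_*/12}$.
\end{itemize}
Reality and holomorphic dependence on $t$ are preserved.

\medskip\noindent\textit{2. Real values of $t$.} Let $t$ be real and $J\leq j\leq J'$. By (K$_M$), there is a solution $u$ for the frequency $\omega$ with $|u|_{s_1'}\leq e^{-J^3/7}$. By \eqref{win}, $M_l\leq(2sl/r)^l$ for $l\leq J'$. So the choice of $\kappa_0$ gives
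\[ |u_k|\leq e^{-J^3/7}\Big(\frac l{8e\sigma|k|}\Big)^l\qquad(l\leq j). \]
Let $\tilde u$ be the truncation of $u$ to the modes $|k|\leq j/(8\sigma)$. Taking $l=\lfloor8\sigma|k|\rfloor$ gives $\|\tilde u\|_{4\sigma}\leq e^{-J^2}$. Taking $l=j$ for the other modes gives $\|u-\tilde u\|_{C^2}\leq e^{-j/2}$.

Thus $E_j(\tilde u)$ is bounded by $e^{-j/3}$ on $\T^n$ and by $1$ on $\TT_{2\sigma}$. By the three lines theorem, it is bounded by $e^{-j/6}$ on $\TT_\sigma$. By ($\sharp$) with $j_*=j$ and $\sigma'=\sigma$, the equation $E_j=0$ has a real solution of zero average which is bounded by $2e^{-J/12}$ on $\TT_{\sigma/2}$.

\medskip\noindent\textit{3. Complex values of $t$.} We construct solutions $u_i$ of $E_{j_i}=0$ with zero average, holomorphic on $\{|t|<4^{-i}\tau\}\times\TT_{\sigma/32}$ and real for real $t$. They will be bounded by $2e^{-J/30}$ on this domain, and for $\theta\in\T^n$ by
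\[ \eta_i=e^{-J/12}+\sum_{l<i}e^{-j_l/12}\leq Ce^{-J/12}. \]
For $i=0$, apply ($\sharp$) to $u=0$.

Assume that $u_i$ is given. For real $t$, it coincides with the solution of Step~2, by Lemma~\ref{unique}. So its $k$-th Fourier coefficient is bounded by $\eta_i$ on the disc $|t|<4^{-i}\tau$, and also by $e^{-\sigma|k|/2}$ on the real diameter. In each half-disc, the harmonic measure of the diameter exceeds $1/2$ at the points $|t|<4^{-i-1}\tau$. At these points, the two constants theorem bounds the coefficient by $\eta_i^{1/2}e^{-\sigma|k|/4}$. Therefore
\[ \|u_i\|_{\sigma/8}\leq C\sigma^{-n}\eta_i^{1/2}\leq e^{-J/30}. \]
Since $|\omega_{j_{i+1}}-\omega_{j_i}|\leq2e^{-j_i}$, it follows that $\|E_{j_{i+1}}(u_i)\|_{\sigma/16}\leq e^{-j_i}$. Now ($\sharp$), with $j_*=j_i$, $j=j_{i+1}$ and $\sigma'=\sigma/16$, gives $u_{i+1}$.

Since $m\leq J$, the function $u_m$ is holomorphic and bounded by $1$ for $|t|<16$, and it vanishes at $t=0$. Its Taylor coefficients are the $u^{(d)}[g_\varphi]$ for the frequency $\varpi=\omega_{J'}$. By Cauchy's estimates and \eqref{phase}, $\sup|u^{(d)}[V]|\leq2^{-d}$. Proposition~\ref{key} concludes.
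\end{proof}

By Lemma~\ref{glue}, it remains to prove \eqref{W}.

Assume first that $n=2$. We may assume $1/Q_j\leq\kappa r/2$ for $j\geq J$. Suppose that $\sum_{J\leq j<J'}1/Q_j>3C_1r$ in some window. Shorten the window so that the sum lies between $3C_1r$ and $(3C_1+1)r$. It then splits into $O(1/\kappa)$ intervals, on each of which the sum is at most $\kappa r$. For $J_0$ large, Lemma~\ref{rounds} gives $\rho(J,J')\leq C_1r$, which contradicts Proposition~\ref{compare}(iii). So the sum is at most $3C_1r$, and \eqref{W} follows from \eqref{basic}.

Now let $n$ be arbitrary. Define $F_0(j)=j+1$, and let $F_{p+1}(j)$ be the $j$-th iterate of $F_p$ evaluated at $j$. It is classical that every primitive recursive function is eventually dominated by some $F_p$. Let (W$_p$) be the property \eqref{W}, with a constant $C\geq C_1$, restricted to windows with $J'\leq F_p(J)$. By Lemma~\ref{prep}, (W$_0$) holds.

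Assume (W$_p$), and let $s$ and $\kappa$ be as in Lemma~\ref{rounds}. Windows are unchanged when $r,s,s'$ are multiplied by $\kappa/C$. So, for suitable $s'$ and $J_0$, we have $\rho(J,J')\leq\kappa r$ in every window with $J'\leq F_p(J)$. A window with $J'\leq F_{p+1}(J)$ splits into at most $J$ such windows, and Lemma~\ref{rounds} gives (W$_{p+1}$).

Thus (K$_M$) implies (W$_p$) for all $p$, in every class. This is the truncated condition mentioned in the introduction. Finally, assume $\nu_{F(l)}\geq2\nu_l$ for large $l$. In a window, $\nu_J>s/(er)$ and $\nu_{J'-1}\leq2s/r$ by \eqref{win}, so $J'\leq F(F(F(J)))$. Hence \eqref{W} follows from (W$_p$) for some $p$. \qed

\appendix
\section{Comparison of the arithmetic conditions}\label{app}

We prove Proposition~\ref{compare}.

(i) In \cite{BF}, the Cauchy function is $\mathsf C(\sigma)=\sup_l\mu_le^{-\sigma l}$. The function $\Delta(Q)$ is $Q$ times a continuous majorant of $\max\{|k\cdot\omega|^{-1}:0<\sum|k_i|\leq Q\}$. Condition $\mathrm{BR}_M$ requires
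\[ \int^\infty\mathsf C^{-1}(c\Delta^{-1}(x))\,\frac{dx}x<\infty\qquad\text{for all }c>0. \]
Since $\Delta^{-1}(e^j)\leq\sqrt n\,Q_j$, it implies that the non-increasing sequence $\sigma_j=\mathsf C^{-1}(Q_j)$ is summable. By definition, $\mu_le^{-\sigma_jl}\leq Q_j$ for all $l$. In particular $\sigma_j\geq1/l$ whenever $\mu_l\geq eQ_j$, which is the bound used in Example~\ref{ex1}.

Take $l=\lfloor1/\sigma_j\rfloor$. We have $l\geq j$ for large $j$, because $j\sigma_j\to0$. We obtain $1/Q_j\leq e\sigma_j/\nu_j$. By \eqref{basic}, $\nu_j\rho_j\leq e\sum_{i\geq j}\sigma_i\to0$.

If $\nu_j\rho_j\to0$, then $G_{s,s/e}(\rho_j)\geq\Gamma(s/(e\rho_j))>j$ for large $j$, which is \eqref{T}.

(ii) We may assume that $\nu$ is unbounded. Moderate growth gives $\mu_l^l\leq M_{2l}/M_l\leq A^{2l}M_l$, and $M_{2l}^{1/(2l)}\leq AM_l^{1/l}\leq A\mu_l$. Hence $\nu_{2l}\leq C\nu_l$. With $\Gamma=\Gamma(x)$, it follows that
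\[ \Phi(x)\leq\sum_{l<\Gamma}\ln\frac{\nu_\Gamma}{\nu_l}\leq C\sum_{l<\Gamma}\Big(1+\ln\frac\Gamma{l+1}\Big)\leq2C\,\Gamma(x). \]
So \eqref{T} implies $j\leq2C\,\Gamma(s/\rho_j)$ for large $j$. Using $\nu_{2l}\leq C\nu_l$ again, we get $\nu_j\rho_j\leq C's$, where $C'$ does not depend on $s$.

(iii) Let $w$ be a unit vector orthogonal to $\omega$. If $k\in R_j$, then $k/|k|$ is within $Ce^{-j}$ of $\pm w$. For a chain with $p_J\leq r|\cdot|$, all the $p_j$ are $r$-Lipschitz. Hence
\[ p_j(w)-p_{j+1}(w)\geq\frac1{Q_j}-2Cre^{-j}. \]
Summing over $j$ gives $\sum1/Q_j\leq2r$ for large $J$. \qed

\begin{thebibliography}{CLGMM}
\bibitem[AC]{AC} F.~Argentieri, L.~Corsi, \emph{On the linearization of analytic diffeomorphisms of the torus}, arXiv:2404.04410.
\bibitem[Bes]{Bes} U.~Bessi, \emph{An analytic counterexample to the KAM theorem}, Ergodic Theory Dynam. Systems 20 (2000).
\bibitem[Bou19]{Bou19} A.~Bounemoura, \emph{Some remarks on the optimality of the Bruno--R\"ussmann condition}, Bull. Soc. Math. France 147 (2019), 341--353.
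\bibitem[Bou22]{Bou22} A.~Bounemoura, \emph{Optimal linearization of vector fields on the torus in non-analytic Gevrey classes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 39 (2022), 501--528.
\bibitem[BF]{BF} A.~Bounemoura, J.~F\'ejoz, \emph{Hamiltonian perturbation theory for ultra-differentiable functions}, arXiv:1710.01156; Mem. Amer. Math. Soc. 270 (2021).
\bibitem[CM]{CM} C.~Chavaudret, S.~Marmi, \emph{Analytic linearization of a generalization of the semi-standard map: radius of convergence and Brjuno sum}, arXiv:2106.13472.
\bibitem[CLGMM]{CLGMM} N.~Chevallier, J.~Lopes Dias, J.~P.~Gaiv\~ao, A.~Marnat, N.~Moshchevitin, \emph{Brjuno condition through best approximations and the linearization problem}, arXiv:2607.25610.
\bibitem[Dav]{Dav} A.~M.~Davie, \emph{The critical function for the semistandard map}, Nonlinearity 7 (1994).
\bibitem[Dyn]{Dyn} E.~M.~Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform scale}, Amer. Math. Soc. Transl. (2) 115 (1980).
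\bibitem[H\"or]{Hor} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem[Koc]{Koch} H.~Koch, \emph{A renormalization group for Hamiltonians, with applications to KAM tori}, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem[LGJV]{LGJV} R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba, J.~Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity 18 (2005).
\bibitem[Mos]{Mos} J.~Moser, \emph{A rapidly convergent iteration method and non-linear differential equations II}, Ann. Scuola Norm. Sup. Pisa 20 (1966).
\bibitem[PM]{PM} R.~P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. 223 (2001).
\bibitem[Pop]{Pop} G.~Popov, \emph{KAM theorem for Gevrey Hamiltonians}, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem[R\"us]{Rus} H.~R\"ussmann, \emph{Invariant tori in non-degenerate nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. 6 (2001).
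\end{thebibliography}

\end{document}
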